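\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\imp}{\supset}
\newcommand{\sar}{\Rightarrow}
\newcommand{\Dia}{\Diamond}
\newcommand{\anc}{\trianglelefteq}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Cvx}{\mathsf{Cvx}}
\newcommand{\Grd}{\mathsf{Grd}}
\newcommand{\NInt}{\mathsf{NInt}}
\newcommand{\NCvx}{\mathsf{NCvx}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Vx}{\mathrm{Vx}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Su}{\mathit{Su}}
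\newcommand{\Ze}{\mathit{Ze}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\car}{\mathit{car}}

\title{On the Limits of Refining Semantic Systems\\ into Nested Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how far labelled calculi can be refined into nested calculi. It is shown that every intermediate logic, and every normal extension of $\mathsf{K4}$, that has a finite analytic nested calculus is decidable, whatever the shape of the rules. For intermediate logics the decision problem lies in \Tower, and it is elementary if the calculus uses hypersequents, linear nested sequents, or nested sequents of bounded depth. The \Tower{} bound is optimal: we refine a labelled calculus with three geometric frame conditions into a nested calculus with the subformula property, and prove its logic \Tower-complete. This logic therefore has no analytic calculus in any of the simpler formalisms. Finally, we give a cut-free labelled calculus with finitely many geometric rules whose logic has no analytic nested calculus at all.
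\end{abstract}

\section{Introduction}\label{sec:intro}

Gentzen's calculus for propositional intuitionistic logic~\cite{Gen35} doubles as a decision procedure. A cut-free derivation uses only subformulae of its conclusion, and up to contraction there are finitely many sequents over these. Later formalisms keep the subformula property but enrich the sequent. Hypersequents are collections of sequents~\cite{Avr96}, linear nested sequents are lists~\cite{Lel15}, nested sequents are trees~\cite{Bru09,Fit14}, and labelled sequents are graphs~\cite{DycNeg12,Neg05}. The survey~\cite{Jungle} arranges these formalisms in a hierarchy and observes that descending it is the difficult direction.

The top of the hierarchy is well understood. Every finite geometric theory of Kripke frames yields a cut-free labelled calculus by a mechanical procedure~\cite{DycNeg12}. Nested calculi are more economical, and their sequents can be read as formulae, but no comparable procedure is known for them. The method of \emph{refinement} aims to supply one, by starting from a labelled calculus and reducing its sequents to trees. Pimentel~\cite{Pim18} and Lyon~\cite{Lyo21} did this for propositional intuitionistic logic, and Lyon also obtained Fitting's first-order calculi in this way. The paper~\cite{Lyo21} ends by asking how far the method extends, and~\cite{Lyo23} proposes a general nested proof theory for intermediate logics.

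A negative answer to such a question has to account for all possible rules. For instance, Lauridsen~\cite{Lau19}, building on~\cite{CGT08}, characterized the intermediate logics that have a hypersequent calculus with additional \emph{structural} rules. The logic of frames of depth two is not among them, yet it has a cut-free hypersequent calculus with an additional \emph{logical} rule~\cite{CMS13}.

In this paper we allow any finite set of sound schematic rules. They may be logical or structural, inspect several parts of a sequent, copy whole subtrees, and include analytic cuts. We prove the following.
\begin{enumerate}
\item \emph{Every analytic nested calculus for an intermediate logic yields a decision procedure} (Thm.~\ref{thm:upper}). The logic lies in \Tower, and it is elementary if the nesting is linear or of bounded depth. Decidability also holds for the normal extensions of $\mathsf{K4}$ (Thm.~\ref{thm:modal}).
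\item \emph{The bound is attained.} A certain logic $\Cvx$ has a labelled calculus whose frame rules translate into nested structural rules (Thm.~\ref{thm:complete}), and $\Cvx$ is \Tower-complete (Thm.~\ref{thm:tower}). Hence nested sequents capture strictly more intermediate logics than hypersequents, linear nested sequents, or nested sequents of any bounded depth.
\item \emph{Refinement is impossible in general.} A certain logic $\Grd$ has a cut-free labelled calculus, with finitely many geometric rules about $\leq$ alone, but no analytic nested calculus (Cor.~\ref{cor:separation}). The same happens above $\mathsf{S4}$.
\end{enumerate}
The first result does not follow from the subformula property alone. Labelled calculi have that property too, and so do the nested calculi for multi-modal grammar logics~\cite{TIG12}, some of which are undecidable.

Several ingredients come from earlier work. For hypersequent calculi, decidability from a weak subformula property appears in~\cite{BGL17}. Thm.~\ref{thm:upper} rests on the observation that nested sequents denote instances of NNIL formulae, whose local finiteness is due to Visser et al.~\cite{NNIL}. Comparing models by coloured trees, as in Sect.~\ref{sec:refine}, also belongs to that theory~\cite{IJY}. Thm.~\ref{thm:modal} extends to arbitrary rules the forward search that Piazza~\cite{Pia26} used for one nested calculus (see also~\cite{BLR21}). The lower bound uses Stockmeyer's nested counters~\cite{Sto74}, compared in two dimensions as by G\"oller, Jung and Lohrey~\cite{GJL15}. Undecidable intermediate logics go back to Shehtman~\cite{She78}. The main technical work here is to find frame conditions that are strong enough to compare counters and still admit a complete nested calculus.

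The paper is arranged as follows. Sect.~\ref{sec:prelim} fixes the logical background, and Sect.~\ref{sec:calculi} defines the calculi. Sect.~\ref{sec:upper} extracts decision procedures from nested calculi. Sect.~\ref{sec:refine} constructs the nested calculus for $\Cvx$, and Sect.~\ref{sec:lower} proves the lower bound. Sect.~\ref{sec:grid} introduces $\Grd$ and draws the corollaries, and Sect.~\ref{sec:conclusion} concludes. The proof of the modal theorem is in Appendix~\ref{app:A}.

\section{Logical Preliminaries}\label{sec:prelim}

The first subsection introduces the logics that we study. The second collects the tools for our lower bounds.

\subsection{Intermediate Logics and Geometric Theories}

Formulae are given by the grammar
\[
A ::= p \mid \bot \mid (A\vee A)\mid (A\wedge A)\mid (A\imp A).
\]
A \emph{frame} is a non-empty set with a preorder $\leq$. If $u\leq v$, we say that $u$ \emph{sees} $v$, that $u$ is \emph{below} $v$, and that $v$ is \emph{above} $u$. We write $u<v$ if also $v\not\leq u$. A \emph{model} is a frame with a valuation that assigns an upward closed set to each variable. The semantic clauses are the usual ones, so truth persists along $\leq$. The formulae valid on all frames form $\Int$. An \emph{intermediate logic} is a consistent extension of $\Int$ closed under modus ponens and substitution.

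A \emph{geometric sentence} has the form $\forall\vec x\,(\alpha\to\bigvee_i\exists\vec y_i\,\beta_i)$, where $\alpha$ and the $\beta_i$ are conjunctions of atoms $x\leq y$. We also allow hypotheses built with $\wedge$ and $\exists$ from atoms and negated formulae $\neg\exists\vec y\,\beta$. Such a sentence is brought into geometric form by turning the existential variables of the hypothesis into universal ones and moving the negated formulae to the conclusion. For a set $\Theta$ of geometric sentences, $\Log(\Theta)$ is the set of formulae valid on all frames that satisfy $\Theta$.

\subsection{Modal Notation and Tilings}

It is convenient to describe models by classical modal formulae, with $\Box$ and $\Dia$ interpreted by $\leq$. Valuations remain upward closed.

\begin{lemma}\label{lem:flat}
From a modal formula $\theta$ one can compute, in elementary time, an intuitionistic formula that is valid on a frame iff $\theta$ is not satisfiable in a model on that frame.
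\end{lemma}

\begin{proof}
Read $\Dia$ as $\neg\Box\neg$. We translate variables and formulae $\Box\beta$, leaving variables unchanged. Write $\beta$ in conjunctive normal form $\bigwedge_i(\bigwedge U_i\to\bigvee V_i)$, where $U_i$ and $V_i$ consist of variables and boxed subformulae of $\beta$. Put $(\Box\beta)^\flat:=\bigwedge_i(\bigwedge U_i^\flat\imp\bigvee V_i^\flat)$. By induction, $(\Box\beta)^\flat$ and $\Box\beta$ hold at the same points. An input of size $n$ has a translation of size $2^{O(n^2)}$. The required formula is $(\Box\neg\theta)^\flat$.
\end{proof}

Let $N_0:=1$, $N_{j+1}:=2^{N_j}$ and $[N]:=\{0,\dots,N-1\}$. The class \Tower{} consists of the problems decidable in time $N_{e(n)}$ for some elementary function $e$. Hardness refers to elementary reductions, and \Tower-hard problems are not elementary~\cite{Sch16}.

A \emph{tiling system} is a finite set $\mathcal T$ with relations $M_1,M_2\subseteq\mathcal T^2$. A \emph{tiling} of $D\subseteq\mathbb Z^2$ is a map $g:D\to\mathcal T$ such that $(g(v),g(v+\mathbf e_t))\in M_t$ whenever $v,v+\mathbf e_t\in D$. Here $\mathbf e_1,\mathbf e_2$ are the unit vectors. We use two standard facts.
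\begin{itemize}
\item[(T1)] It is undecidable whether a tiling system tiles $\mathbb N^2$, or equivalently $\mathbb Z^2$~\cite{Ber66}.
\item[(T2)] Given a tiling system, a tile $\tau_0$ and a number $k$ in unary, it is \Tower-hard to decide whether $[N_k]^2$ has a tiling with $g(0,0)=\tau_0$. This is the usual coding of time-bounded Turing machines, with the input built into the tiles~\cite{vEB97}.
\end{itemize}

\section{Proof Calculi for Intermediate Logics}\label{sec:calculi}

We first recall what is known about labelled calculi, and then say precisely what counts as a nested calculus.

\subsection{Labelled Calculi}

The labelled calculus $\mathsf{G3Int}$ manipulates labelled formulae $w:A$ and atoms $w\leq v$. A geometric sentence $\forall\vec x\,(\alpha\to\bigvee_{i\leq n}\exists\vec y_i\,\beta_i)$ gives the rule
\[
\frac{\beta_1,\alpha,\Gamma\sar\Delta\qquad\cdots\qquad\beta_n,\alpha,\Gamma\sar\Delta}{\alpha,\Gamma\sar\Delta}
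\]
with the labels $\vec y_i$ fresh. The following theorem is not used in our proofs. It explains why results on $\Log(\Theta)$ are results on labelled calculi.

\begin{theorem}[\cite{DycNeg12,Neg14}]\label{thm:labelled}
For every finite geometric theory $\Theta$, the extension of $\mathsf{G3Int}$ by the rules for $\Theta$ and their contracted instances is sound and complete for $\Log(\Theta)$. Weakening, contraction and cut are admissible in it.
\end{theorem}

\subsection{Nested Calculi}

A \emph{nested sequent}~\cite{Fit14} is an expression $X\sar Y,[\Sigma_1],\dots,[\Sigma_n]$, where $X,Y$ are finite sets of formulae and the $\Sigma_i$ are nested sequents. The order of the boxes is immaterial. Its \emph{formula interpretation} is
\[
\iota(X\sar Y,[\Sigma_1],\dots,[\Sigma_n]):=\bigwedge X\imp\Big(\bigvee Y\vee\bigvee_i\iota(\Sigma_i)\Big).
\]
We view a nested sequent $\Sigma$ as a tree whose node $v$ carries $X_v\sar Y_v$. We write $u\anc v$ if $v$ is a descendant of $u$, counting $u$ as its own descendant, and $\Sigma_v$ for the subtree at $v$. Two sequents are \emph{equivalent} if their interpretations are equivalent in $\Int$.

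A \emph{refutation} of $\Sigma$ in a model is a monotone map $f$ from nodes to points such that every member of $X_v$ is true, and every member of $Y_v$ is false, at $f(v)$. By induction on $\Sigma$, the formula $\iota(\Sigma)$ fails at $w$ iff $\Sigma$ has a refutation that sends the root above $w$.

A \emph{forest} is a finite multiset of boxes. A \emph{context} is either the hole $\{\,\}$ or a nested sequent with exactly one box of the form $[\{\,\}]$. Filling the hole of $C$ with $\Sigma$ gives $C\{\Sigma\}$.

\begin{definition}[Rule]\label{def:rule}
\emph{Patterns} are given by
\[
P::=\vec X\sar\vec Y,\vec F,[P],\dots,[P]\ \mid\ C\{P\},
\]
where $\vec X,\vec Y$ are lists of variables for finite sets of formulae, $\vec F$ is a list of variables for forests, and $C$ is a variable for contexts. A \emph{rule} consists of finitely many premise patterns, a conclusion pattern, and a side condition on the values of their set variables that is decidable in elementary time. An \emph{instance} assigns values to the variables so that the side condition holds.
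\end{definition}

A \emph{format} is one of the following classes: all nested sequents; those of depth at most $d$, for a fixed $d$; or the \emph{linear} ones, in which no node has two children.

\begin{definition}[Analytic Nested Calculus]\label{def:calculus}
A \emph{nested calculus} is a finite set of rules with a format. Only instances whose sequents lie in the format are admitted. It is an \emph{analytic nested calculus for} a logic $\bL$ if the following hold.
\begin{itemize}
\item[(i)] If the interpretations of the premises of an instance are in $\bL$, then so is the interpretation of its conclusion.
\item[(ii)] From each formula $A$ one can compute in elementary time a finite set $\Phi(A)$ such that, if $A\in\bL$, then ${}\sar A$ has a derivation using only formulae from $\Phi(A)$.
\end{itemize}
\end{definition}

Condition (i) holds whenever the derivable sequents are exactly those whose interpretation is in $\bL$. The ordinary subformula property is the case $\Phi(A)=\Sub(A)$ of (ii).

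\begin{remark}\label{rem:scope}
The definition covers the usual ways of writing rules.
\begin{itemize}
\item[(a)] A formula schema such as $A\imp B$ is a set variable that the side condition constrains to be a singleton of that shape. Restrictions on side formulae are handled in the same way. Calculi on multisets are covered by passing to the underlying sets, which preserves interpretations up to equivalence.
\item[(b)] A rule may select a fixed number of nodes anywhere in a sequent, subject to conditions on $\anc$, as propagation rules do. This abbreviates finitely many rules. The selected nodes, the root and their meets form one of finitely many trees, and the rest of the sequent is described by context and forest variables.
\item[(c)] A hypersequent $X_1\sar Y_1\mid\dots\mid X_n\sar Y_n$ is the nested sequent ${}\sar[X_1\sar Y_1],\dots,[X_n\sar Y_n]$. After adding the step from ${}\sar[{}\sar A]$ to ${}\sar A$, a hypersequent calculus is a nested calculus of depth one.
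\end{itemize}
\end{remark}

\section{Deriving Decision Procedures from Nested Calculi}\label{sec:upper}

There are infinitely many nested sequents over a finite set of formulae, and a given calculus need not have any rule for removing redundancy. We remove it outside the calculus, directly in the values of the variables.

\begin{lemma}\label{lem:reduce}
Let $\Phi$ be a set of $n$ formulae. Every forest or context over $\Phi$ has a \emph{reduct}, of depth at most $n+1$ and without two identical sibling boxes. Replacing an occurrence of the forest or context by its reduct turns any nested sequent into an equivalent one, and preserves each format.
\end{lemma}

\begin{proof}
Apply the following steps inside the forest or context for as long as possible.
\begin{itemize}
\item[(r1)] Suppose that $v$ is a child of $u$, is not the hole, and satisfies $X_v\subseteq\bigcup_{w\anc u}X_w$. Here $u$, $v$ and $w$ are nodes of the forest or context. Delete $v$, and give $Y_v$ and the children of $v$ to $u$.
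\item[(r2)] Delete one of two identical sibling boxes.
\end{itemize}
Each step removes a node, so the process ends. Neither step increases depth or creates branching in a linear sequent. Step (r2) clearly preserves equivalence in any surrounding sequent.

For (r1), a refutation of the old sequent restricts to one of the new sequent, since a formula false at $f(v)$ is false at $f(u)$. A refutation of the new sequent extends to the old one by $f(v):=f(u)$, since $X_v$ holds at $f(u)$ by persistence. When (r1) no longer applies, the sets $\bigcup_{w\anc v}X_w$ increase strictly along each branch, except at the hole. This gives the depth bound.
\end{proof}

\begin{theorem}\label{thm:upper}
Every intermediate logic $\bL$ with an analytic nested calculus is decidable, and belongs to \Tower. If the format is linear or of bounded depth, then $\bL$ is decidable in elementary time.
\end{theorem}

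\begin{proof}
Given $A$, let $\Phi:=\Phi(A)$ and $n:=|\Phi|$. Let $I$ be the set of admitted instances over $\Phi$ in which all forest and context values have depth at most $n+1$ and no identical sibling boxes. This set is finite. Repeatedly \emph{mark} an instance in $I$ if each of its premises is equivalent to the conclusion of an instance already marked. Accept $A$ iff ${}\sar A$ is equivalent to the conclusion of a marked instance.

By condition (i), the conclusion of each marked instance has its interpretation in $\bL$. So only members of $\bL$ are accepted.

Conversely, let $A\in\bL$ and take a derivation over $\Phi$. We claim that each of its sequents is equivalent to the conclusion of a marked instance. Consider the inference that yields the sequent, and replace every forest and context value by its reduct. The set variables keep their values, so the side condition still holds. By Lem.~\ref{lem:reduce}, we obtain an instance in $I$ whose premises and conclusion are equivalent to the old ones. By the induction hypothesis it is marked. Thus $A$ is accepted.

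It remains to count. Let $E_d$ be the number of sequents over $\Phi$ of depth at most $d$ without identical sibling boxes, allowing the hole as an extra leaf. Then $E_0\leq4^n+1$ and $E_{d+1}\leq4^n2^{E_d}+1$. Hence the number and size of the values of depth at most $d$ are bounded by a tower of $d+O(1)$ exponentials in $n$. Equivalence in $\Int$ and the side conditions are decidable in elementary time. Taking $d=n+1$ gives the \Tower{} bound, and a fixed $d$ gives an elementary bound. In the linear format each value has $O(n)$ nodes, so the bound is again elementary.
\end{proof}

For modal logics, let $X$ and $Y$ contain modal formulae, and interpret a nested sequent by $\bigwedge X\to(\bigvee Y\vee\bigvee_i\Box\iota(\Sigma_i))$, as in~\cite{Bru09}. Defs.~\ref{def:rule} and~\ref{def:calculus} are unchanged. Step (r1) is no longer available, but Kruskal's theorem can take its place. The proof is in Appendix~\ref{app:A}.

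\begin{theorem}\label{thm:modal}
Every normal extension of $\mathsf{K4}$ with an analytic nested calculus is decidable.
\end{theorem}

In both theorems, decidability only requires that $\Phi$ and the side conditions be computable.

\section{Deriving the Calculus $\NCvx$ from Frame Conditions}\label{sec:refine}

We now construct a logic that attains the bound of Thm.~\ref{thm:upper}. Its main frame condition is a restricted form of the Riesz interpolation property: if $p$ and $z$ are both below $x$ and $y$, then some point lies between the two pairs. The restriction assigns different roles to these points. Four pairwise incompatible points $b_1,\dots,b_4$ serve to tell the roles apart.

\subsection{The Logic $\Cvx$ and Its Rules}

Write $u\sim v$ if $u$ and $v$ have a common upper bound. Relative to $b_1,\dots,b_4$, put
\begin{align*}
\Low_i(w)&:=\bigwedge_{j>i}w\not\sim b_j,\\
\Fl_i(w)&:=\exists a\,\Big(w\leq a\wedge b_i\not\leq a\wedge\bigwedge_{j\neq i}a\not\sim b_j\Big),\\
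\Hyp&:=\bigwedge_{i<j}b_i\not\sim b_j\ \wedge\ \bigwedge_{i=1}^4\Fl_i(z)\ \wedge\ \Low_1(m)\ \wedge\ z\not\leq m.
\end{align*}

\begin{definition}[The Logic $\Cvx$]
Let $\Cvx:=\Log(\Theta_c)$, where $\Theta_c$ consists of the universal closures of
\begin{align*}
(tw)\quad&\bigvee_{1\leq i<j\leq5}x_i\sim x_j,\\
(sp)\quad&\Hyp\to z\leq x\vee x\leq m,\\
(ip)\quad&\Hyp\wedge\Low_3(p)\wedge\Fl_3(p)\wedge\bigwedge_{w\in\{x,y\}}\big(p\leq w\wedge\Low_2(w)\wedge\Fl_2(w)\wedge w\not\leq m\big)\\
&\qquad\to\exists q\,(p\leq q\wedge z\leq q\wedge q\leq x\wedge q\leq y).
\end{align*}
\end{definition}

\begin{remark}\label{rem:up}
The hypotheses of $(sp)$ and $(ip)$ stay true when each $b_i$ is replaced by a point above it, and the conclusions do not mention the $b_i$. So we may move the $b_i$ upwards when verifying these sentences.
\end{remark}

Put
\[
B(u,v;w_1,\dots,w_n):=\exists q\,(u\leq q\wedge v\leq q\wedge q\leq w_1\wedge\dots\wedge q\leq w_n).
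\]
Bring the three sentences into geometric form. Write a disjunct $u\sim v$ as $B(u,v;\,)$, a disjunct $u\leq w$ as $B(u,u;w)$, and the conclusion of $(ip)$ as $B(p,z;x,y)$. Each sentence then reads $\forall\vec x\,(\alpha\to B_1\vee\dots\vee B_l)$.

To such a sentence we associate a structural rule, described from the conclusion upwards. Given $\Sigma$, assign nodes to $\vec x$ so that $\alpha$ holds with $\anc$ in place of $\leq$. There is one premise for each disjunct $B(u,v;w_1,\dots,w_n)$. It is obtained from $\Sigma$ by adding to the node $u$ the box
\[
\big[\,X_v\sar[\Sigma_{w_1}],\dots,[\Sigma_{w_n}]\,\big].
\]
Thus an edge that would destroy the tree is replaced by a copy of an antecedent or of a subtree.

\begin{definition}[The Calculus $\NCvx$]
The calculus $\NCvx$ consists of the rules associated with $(tw)$, $(sp)$ and $(ip)$, and the following rules, also read upwards.
\begin{itemize}
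\item A sequent is initial if some $X_v$ contains $\bot$ or shares a variable with $Y_v$.
\item If $A\wedge B\in X_v$, add $A,B$ to $X_v$. If $A\vee B\in Y_v$, add $A,B$ to $Y_v$.
\item If $A\vee B\in X_v$, one premise adds $A$ to $X_v$ and the other adds $B$. Likewise for $A\wedge B\in Y_v$.
\item If $A\imp B\in X_v$, one premise adds $A$ to $Y_v$ and the other adds $B$ to $X_v$.
\item If $A\imp B\in Y_v$, add the box $[A\sar B]$ to $v$.
\item $(lift)$: if $A\in X_u$ and $v$ is a child of $u$, add $A$ to $X_v$.
\item $(cut_a)$: if $A\in X_u$ and $v$ is any node, one premise adds $A$ to $X_v$ and the other adds $A$ to $Y_v$.
\end{itemize}
\end{definition}

The first six items are Fitting's calculus $\NInt$, with $\bot$ in place of negation and with principal formulae retained. The last is a cut restricted to formulae that already occur in the conclusion. Every derivation in $\NCvx$ therefore has the ordinary subformula property. By Remark~\ref{rem:scope}, $\NCvx$ is a nested calculus.

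\begin{lemma}\label{lem:sound}
$\NCvx$ satisfies condition (i) of Def.~\ref{def:calculus} for $\Cvx$.
\end{lemma}

\begin{proof}
Let $f$ refute the conclusion of a rule in a model on a $\Theta_c$-frame. We must refute a premise. For the rules of $\NInt$ and for $(cut_a)$ this is immediate from the semantic clauses. For a rule associated with a sentence, $\alpha$ holds at the $f$-images of the selected nodes. So some disjunct $B(u,v;\vec w)$ holds there, with a witness $q$. Send the new child of $u$ to $q$, and send each copied node to the image of its original. This map is monotone, and $X_v$ holds at $q$ because $f(v)\leq q$.
\end{proof}

\subsection{Completeness}

Fix a formula $A$ such that ${}\sar A$ is not derivable in $\NCvx$. We build a tree by proof search, and then add enough edges to obtain a $\Theta_c$-frame.

Every premise of a rule extends its conclusion, so nodes can be traced through proof search. A \emph{task} is a rule together with a choice of nodes and, where needed, of a formula. List all tasks, over a countable supply of nodes, so that each occurs infinitely often. Start with ${}\sar A$. Whenever the current task is applicable, pass to an underivable premise. Let $T$ be the union of the resulting sequents. All sets $X_v,Y_v$ are contained in $\Sub(A)$, so each attains its final value at a finite stage.

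We call $X_v$ the \emph{colour} of $v$. By $(lift)$, colours increase along $\anc$. A \emph{shape} is a pair $(c,S)$, where $c\subseteq\Sub(A)$ and $S$ is a set of shapes whose first components properly contain $c$. There are finitely many shapes. A node $v$ \emph{realizes} $(c,S)$ if $X_v=c$ and each member of $S$ is realized by a descendant of $v$. Let $t(v)$ be the set of shapes realized by descendants of $v$.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{itemize}
\item[(a)] Let $\preceq$ be a preorder on $T$ that contains $\anc$ and along which colours increase. Make a variable true at $v$ iff it is in $X_v$. Then the members of $X_v$ are true at $v$ and those of $Y_v$ are false.
\item[(b)] If $t(v)\subseteq t(u)$, then $u$ has a descendant $v'$ with $X_{v'}=X_v$ and $t(v)\subseteq t(v')$.
\item[(c)] Let $\forall\vec x\,(\alpha\to\bigvee_iB_i)$ be in $\Theta_c$, and assign nodes to $\vec x$ so that $\alpha$ holds for $\anc$. Then there are a disjunct $B(u,v;\vec w)$ and a descendant $q$ of $u$ such that $X_v\subseteq X_q$, and such that $X_q\subseteq X_w$ and $t(w)\subseteq t(q)$ for each $w$ in $\vec w$.
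\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on formulae. The base case holds because no stage is initial, and the cases of $\wedge$ and $\vee$ are immediate. If $B\imp C\in X_u$ and $u\preceq v$, then $B\imp C\in X_v$, so $B\in Y_v$ or $C\in X_v$. If $B\imp C\in Y_u$, then $u$ has a child $v$ with $B\in X_v$ and $C\in Y_v$.

(b) Let $S$ consist of the shapes in $t(v)$ whose first component differs from $X_v$. Then $v$ realizes $(X_v,S)$, and hence so does some descendant $v'$ of $u$. A shape in $t(v)$ either lies in $S$ or has the form $(X_v,S')$ with $S'\subseteq S$. In both cases it lies in $t(v')$.

(c) Choose a finite set $U$ that contains the assigned nodes and, for each assigned node $w$, enough descendants to realize within $U$ all shapes in $t(w)$. Consider a stage at which this task is performed and all nodes of $U$ already carry their final sets. The chosen premise belongs to some disjunct $B(u,v;\vec w)$. It adds a child $q$ of $u$ with $X_v\subseteq X_q$, and gives $q$ copies of the current subtrees at $\vec w$.

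Let $s'$ be a copy of a node $s\in U$. We show that $X_{s'}=X_s$ in $T$. We have $X_s\subseteq X_{s'}$ and $Y_s\subseteq Y_{s'}$. By $(cut_a)$, $X_{s'}\subseteq X_s\cup Y_s$. By (a), applied to $\anc$ itself, $X_{s'}$ and $Y_{s'}$ are disjoint. Hence $X_{s'}=X_s$. It follows that $X_q\subseteq X_w$ and that the copies realize all shapes in $t(w)$.
\end{proof}

\begin{theorem}\label{thm:complete}
$\NCvx$ is an analytic nested calculus for $\Cvx$, with $\Phi(A)=\Sub(A)$.
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:sound} and Lem.~\ref{lem:limit}(a), it suffices to find a preorder $\preceq$ as in (a) that satisfies $\Theta_c$. The formula $A$ then fails at the root.

\emph{The preorder.} Consider the colours that are maximal under inclusion among the colours of $T$. Call a node \emph{final} if its colour is maximal. There are at most four maximal colours. Otherwise Lem.~\ref{lem:limit}(c), applied to $(tw)$, would give a colour containing two of them.

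A node $a$ is a \emph{flag} for a maximal colour $\mu$ if $X_a\neq\mu$ and $\mu$ is the only maximal colour that contains $X_a$. A node is a \emph{hub} if there are four maximal colours and the node has a flag for each of them among its descendants. Define
\[
u\preceq v\quad\text{iff}\quad X_u\subseteq X_v\ \text{ and }\ \big(t(v)\subseteq t(u),\text{ or $v$ is final, or $u$ is a hub}\big).
\]
This relation contains $\anc$, and colours increase along it.

To see that it is transitive, let $u\preceq v\preceq w$. We may assume that $w$ is not final and that $u$ is not a hub. Then $v$ is not final, so $t(v)\subseteq t(u)$. Every colour of a descendant of $v$ is therefore the colour of a descendant of $u$, so $v$ is not a hub. Hence $t(w)\subseteq t(v)\subseteq t(u)$.

Each node sees all final nodes whose colour contains its own. Among five nodes, two therefore see a common final node. This proves $(tw)$.

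\emph{Reading the hypotheses.} Suppose that $\Hyp$ holds in $(T,\preceq)$. By Remark~\ref{rem:up} we may take the $b_i$ to be final. Their colours $\mu_1,\dots,\mu_4$ are then the four maximal colours. Now $w\sim b_j$ iff $X_w\subseteq\mu_j$, and $b_i\preceq a$ iff $X_a=\mu_i$. So $\Low_i(w)$ depends only on the colour of $w$, and $\Fl_i(w)$ says that $w\preceq a$ for some flag $a$ for $\mu_i$. A flag is not final, so in that case $w$ is a hub or $t(a)\subseteq t(w)$. Consequently
\begin{equation}\label{eq:flag}
\Fl_i(w)\text{ holds iff $w$ has a descendant that is a flag for }\mu_i.
\end{equation}
In particular, $z$ is a hub.

In each disjunct $B(u,v;\vec w)$ of $(sp)$ or $(ip)$, the node $v$ is $u$, or $z$, or some $b_j$. In all three cases the node $q$ provided by Lem.~\ref{lem:limit}(c) satisfies $v\preceq q$; in the last case this is because $q$ is final. It also satisfies $u\preceq q$ and $q\preceq w$ for each $w$ in $\vec w$. So that disjunct is true in $(T,\preceq)$. Thus, for these $b_i$ and $z$, the geometric forms of $(sp)$ and $(ip)$ hold under every assignment for which $\alpha$ holds for $\anc$.

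\emph{The sentence $(sp)$.} Here $\alpha$ only says that $z$ is below its four flags. By~\eqref{eq:flag} these can be chosen among the descendants of $z$. So $(sp)$ holds.

\emph{The sentence $(ip)$.} Assume its hypothesis. The difficulty is that $x$ and $y$ need not be descendants of $p$. By $\Low_3(p)$, the node $p$ is not a hub. By $\Fl_2(x)$, the node $x$ is not final. Hence $t(x)\subseteq t(p)$. By Lem.~\ref{lem:limit}(b), $p$ has a descendant $x'$ with $X_{x'}=X_x$ and $t(x)\subseteq t(x')$. Then $x'\preceq x$, and $\Low_2(x')$ and $\Fl_2(x')$ hold.

We must also check that $x'\not\preceq m$. Since $x\not\preceq m$, the sentence $(sp)$ gives $z\preceq x$, so $X_z\subseteq X_{x'}$. Since $z$ is a hub and $z\not\preceq m$, we have $X_z\not\subseteq X_m$. Therefore $X_{x'}\not\subseteq X_m$, as required.

Choose $y'$ in the same way. The hypothesis of $(ip)$ holds with $x',y'$ in place of $x,y$. By~\eqref{eq:flag}, the flags can be chosen so that $\alpha$ holds for $\anc$. We obtain $q$ with $p,z\preceq q\preceq x',y'$, and hence $q\preceq x,y$.
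\end{proof}

\section{Deriving a Lower Bound for $\Cvx$}\label{sec:lower}

The first subsection shows that $\Theta_c$ lets a formula impose an interpolation property on any finite set of variables. The second uses this property to compare nested counters.

\subsection{Convex Models}

\begin{definition}[Convex Model]
Let $o$ be a variable and $H$ a finite set of variables not containing $o$. A model is \emph{$H$-convex} if the following holds for every $h\in H$. Whenever $p\leq x,y$, the point $p$ refutes $o$, and $x,y$ satisfy $o\wedge h$, some point $q$ with $p\leq q\leq x,y$ satisfies $h$.
\end{definition}

\begin{lemma}\label{lem:convex}
From $H$ and a modal formula $\theta$ one can compute in polynomial time a modal formula $\theta^+$ with the following properties.
\begin{itemize}
\item[(a)] If $\theta^+$ is satisfiable on a $\Theta_c$-frame, then $\theta$ is satisfiable in an $H$-convex model.
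\item[(b)] If $\theta$ is satisfiable in an $H$-convex model on a finite poset, then $\theta^+$ is satisfiable on a $\Theta_c$-frame.
\end{itemize}
\end{lemma}

\begin{proof}
Take fresh variables $c_1,\dots,c_4,f$. Put $\varphi_i:=\Dia(c_i\wedge\neg f)$ and $\varepsilon:=\neg(c_1\vee\dots\vee c_4)$. Let $\theta^\varepsilon$ be $\theta$ with its modalities relativized to $\varepsilon$. The formula $\theta^+$ is the conjunction of
\begin{gather*}
\Box\bigwedge_{i<j}\neg(c_i\wedge c_j),\qquad\bigwedge_i\Dia(c_i\wedge f),\qquad
\bigwedge_{h\in H}\big(\Dia(h\wedge\varphi_1\wedge\dots\wedge\varphi_4)\wedge\Dia(c_1\wedge\neg h)\big),\\
\Dia\big(\varepsilon\wedge\theta^\varepsilon\wedge\Box\neg c_4\wedge\Box(\varepsilon\wedge o\to\varphi_2\wedge\Box\neg c_3)\wedge\Box(\varepsilon\wedge\neg o\to\varphi_3)\big).
\end{gather*}

(a) Let $w_0$ witness the last conjunct, and let $W$ be the submodel of $\varepsilon$-points above $w_0$. Then $\theta$ holds at $w_0$ in $W$. Let $h\in H$ and $p,x,y\in W$ be as in the definition of convexity. Using the other conjuncts, choose $b_i\models c_i\wedge f$, choose $z\models h\wedge\varphi_1\wedge\dots\wedge\varphi_4$, and choose $m\models c_1\wedge\neg h$.

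Points satisfying different $c_i$ have no common upper bound. So the $b_i$ are pairwise incompatible and $\Low_1(m)$ holds. Moreover $\varphi_i$ implies $\Fl_i$, by persistence of $f$. The last conjunct then gives $\Low_3(p)$ and $\Fl_3(p)$, and also $\Low_2$ and $\Fl_2$ at $x$ and $y$. None of $z,x,y$ is below $m$, since they satisfy $h$.

By $(ip)$ there is $q$ with $p,z\leq q\leq x,y$. It satisfies $h$ because $z\leq q$, and it lies in $W$ because $p\leq q\leq x$.

(b) Let $W$ be the given model. Add points $r$, $a_1,\dots,a_4$, $\mu_1,\dots,\mu_4$, and $z_h,m_h$ for $h\in H$. Extend the order by the following pairs and take the transitive closure.
\begin{itemize}
\item The point $r$ is below everything, $a_i\leq\mu_i$, and $m_h\leq\mu_1$.
\item Each $w\in W$ is below $\mu_1$ and $a_2$. It is below $a_3$ if it refutes $o$, and below $m_h$ if it refutes $h$.
\item The point $z_h$ is below all $a_i$, all $m_{h'}$ with $h'\neq h$, and all $w\in W$ that satisfy $h$.
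\end{itemize}
By persistence in $W$, the two conditions in the second item remain necessary after taking the closure, and $z_h\not\leq m_h$.

All old variables hold at the $a_i$ and $\mu_i$. At $m_h$ all except $h$ hold, at $z_h$ only $h$ holds, and at $r$ none holds. Let $c_i$ hold at $a_i$ and $\mu_i$, let $c_1$ also hold at each $m_h$, and let $f$ hold at the $\mu_i$ only. This valuation is upward closed, and $\theta^+$ holds at $r$.

The maximal points are $\mu_1,\dots,\mu_4$, so $(tw)$ holds. Assume $\Hyp$. By Remark~\ref{rem:up}, we may suppose that the $b_i$ enumerate the $\mu_i$ in some order. Then $z$ is $r$ or some $z_h$, since it sees all four maximal points. The point $m$ is some $a_i$, $\mu_i$ or $m_{h'}$, since it sees only one. From $z\not\leq m$ we get $z=z_h$, $m=m_h$ and $b_1=\mu_1$ for some $h$. Every point is above $z_h$ or below $m_h$, which proves $(sp)$.

Now assume the hypothesis of $(ip)$. By $(sp)$, we have $z_h\leq x,y$. If $b_2=\mu_i$ with $i\in\{3,4\}$, then $x$ and $y$ see $a_i$ but not $\mu_2$. So $x=y=a_i$, and we take $q=x$.

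If $b_2=\mu_2$, then each of $x,y$ is $a_2$ or an $o$-point of $W$. If one of them is $a_2$, the other serves as $q$. Otherwise both satisfy $o\wedge h$ in $W$. The point $p$ is below $x$ and does not see $b_4$, so it lies in $W$. It sees $b_3\in\{\mu_3,\mu_4\}$, so it refutes $o$. Convexity gives an $h$-point $q\in W$ with $p\leq q\leq x,y$, and $z_h\leq q$.
\end{proof}

\subsection{Counting in Convex Models}

Fix an instance $\mathcal T,M_1,M_2,\tau_0,k$ of (T2). A counter of level $j\leq k$ will have a value $v=(v^1,v^2)\in[N_j]^2$. For $j>0$, the binary digits of this value are stored at counters of level $j-1$, whose first coordinates are the positions. Counters come in a left and a right version, and two counters are compared at a point below both. The variable $o$ marks counters. The variable $h_{i,j}$ says that the visible left and right counters have levels at most $i$ and $j$, respectively.

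Let $H:=\{h_{i,j}\mid-1\leq i,j\leq k+1\}$. The \emph{labels} of level $j$ are the variables in $\Lab_j:=\{\bit^1_j,\bit^2_j,\car^1_j,\car^2_j\}$ for $j<k$, and in $\Lab_k:=\mathcal T$. For $0\leq i,j\leq k+1$ put
\[
L_i:=o\wedge h_{i,-1}\wedge\neg h_{i-1,-1},\qquad R_j:=o\wedge h_{-1,j}\wedge\neg h_{-1,j-1},\qquad P_{i,j}:=h_{i,j}\wedge\Dia L_i\wedge\Dia R_j.
\]
A point satisfying $P_{i,j}$ is an \emph{$(i,j)$-pair}. For $\ell\in\Lab_j$ put $\lambda(\ell):=\Box(L_j\to\ell)$ and $\rho(\ell):=\Box(R_j\to\ell)$. Let $t$ range over $\{1,2\}$, and let $\oplus$ be exclusive disjunction. Put $\Eq^t_0=\Su^t_0=\Ze^t_0:=\top$, and for $j<k$ put
\begin{align*}
\langle\psi\rangle_j&:=\Box(P_{j,j}\wedge\Eq^1_j\to\psi),&
\Eq^t_{j+1}&:=\langle\lambda(\bit^t_j)\leftrightarrow\rho(\bit^t_j)\rangle_j,\\
\Ze^t_{j+1}&:=\langle\neg\rho(\bit^t_j)\rangle_j,&
\Su^t_{j+1}&:=\langle\rho(\bit^t_j)\leftrightarrow(\lambda(\bit^t_j)\oplus\lambda(\car^t_j))\rangle_j.
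\end{align*}
Let $\theta:=P_{k+1,k+1}\wedge\Box\chi$, where $\chi$ is the conjunction of the following formulae.
\begin{itemize}
\item[(C1)] $h_{i,j}\to h_{i',j'}$, for $i\leq i'$ and $j\leq j'$.
\item[(C2)] $P_{i,j}\to\neg o\wedge\Box(h_{i,-1}\wedge\Dia L_i\to L_i)\wedge\Box(h_{-1,j}\wedge\Dia R_j\to R_j)$.
\item[(C3)] $P_{j,j}\to(\Dia(L_j\wedge\ell)\to\lambda(\ell))\wedge(\Dia(R_j\wedge\ell)\to\rho(\ell))$, for $j\leq k$ and $\ell\in\Lab_j$.
\item[(C4)] For $j\leq k$: $P_{j+1,j+1}\to\Dia P_{j,j}$, and
\[
P_{j+1,j}\to\Dia(P_{j,j}\wedge\Eq^1_j\wedge\Eq^2_j),\qquad P_{j,j+1}\to\Dia(P_{j,j}\wedge\Su^t_j\wedge\Eq^{3-t}_j).
\]
\item[(C5)] For $j<k$ and $\ell\in\Lab_j$:
\[
P_{j+1,j}\to\langle\lambda(\ell)\rangle_j\vee\langle\neg\lambda(\ell)\rangle_j,\qquad P_{j,j+1}\to\langle\rho(\ell)\rangle_j\vee\langle\neg\rho(\ell)\rangle_j.
\]
\item[(C6)] For $j<k$:
\[
P_{j+1,j}\to\Big(\langle\lambda(\car^t_j)\rangle_j\leftrightarrow\Box\big(P_{j,j}\wedge\Su^1_j\wedge\neg\Ze^1_j\to\lambda(\car^t_j)\wedge\lambda(\bit^t_j)\big)\Big).
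\]
\item[(C7)] $P_{k,k}$ implies that exactly one $\lambda(\tau)$ and exactly one $\rho(\tau)$ hold, for $\tau\in\mathcal T$, and that
\begin{gather*}
\Eq^1_k\wedge\Eq^2_k\to\bigvee_\tau(\lambda(\tau)\wedge\rho(\tau)),\qquad\Ze^1_k\wedge\Ze^2_k\to\rho(\tau_0),\\
\Su^t_k\wedge\neg\Ze^t_k\wedge\Eq^{3-t}_k\to\bigvee_{(\tau,\tau')\in M_t}(\lambda(\tau)\wedge\rho(\tau')).
\end{gather*}
\end{itemize}
The size of $\theta$ is polynomial in $k$ and $|\mathcal T|$.

\begin{lemma}\label{lem:extract}
If $\theta$ is satisfiable in an $H$-convex model, then $[N_k]^2$ has a tiling with $\tau_0$ at the origin.
\end{lemma}

\begin{proof}
Restrict the model to the points above a point $w_0$ that satisfies $\theta$. Pairs refute $o$ by (C2), so convexity and (C1) give two principles.
\begin{itemize}
\item[(P)] If a pair $p$ sees an $L_i$-point $x$ and an $R_j$-point $y$, there is an $(i,j)$-pair $q$ with $p\leq q\leq x,y$. This is convexity for $h_{i,j}$. It applies in particular to $p=w_0$.
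\item[(M)] Finitely many $L_i$- or $L_{i-1}$-points above an $(i,j)$-pair $p$ lie above a single $L_i$-point above $p$. Indeed, start with any $L_i$-point above $p$ and merge it with the given points one at a time, using convexity for $h_{i,-1}$. Each result is an $L_i$-point by (C2). The same holds on the right.
\end{itemize}
By (C3), all $L_j$-points above a $(j,j)$-pair satisfy the same labels of level $j$, namely those $\ell$ for which $\lambda(\ell)$ holds at the pair. The same holds for $R_j$ and $\rho$.

An $L_j$-point may store only some of its digits. By induction on $j\leq k$ we single out the \emph{full} $L_j$-points and $R_j$-points, and give them values in $[N_j]^2$, so that the following hold.
\begin{itemize}
\item[(I)] All full $L_j$-points above a $(j,j')$-pair have the same value. So do all full $R_j$-points above a $(j',j)$-pair.
\item[(II)] Every $(j,j)$-pair sees a full $L_j$-point and a full $R_j$-point, say with values $u$ and $v$. It satisfies $\Eq^t_j$ iff $u^t=v^t$, satisfies $\Su^t_j$ iff $v^t\equiv u^t+1\pmod{N_j}$, and satisfies $\Ze^t_j$ iff $v^t=0$.
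\end{itemize}
For $j=0$, all $L_0$- and $R_0$-points are full, with value $(0,0)$. Suppose that (I) and (II) hold for $j$.

\emph{Step 1: every $(j+1,j+1)$-pair $p$ sees full $L_j$-points and full $R_j$-points of all values.} By (C4) and (II), $p$ sees some full $R_j$-point. Let $y$ be any such point, with value $v$. By (P), some $(j+1,j)$-pair lies between $p$ and $y$. By (C4) it sees a $(j,j)$-pair whose two values are equal, and by (I) they equal $v$. So $p$ sees a full $L_j$-point $x$ of value $v$.

By (P) again, some $(j,j+1)$-pair lies between $p$ and $x$. By (C4), (I) and (II), it sees full $R_j$-points of values $v+\mathbf e_1$ and $v+\mathbf e_2$ modulo $N_j$. Iterating this proves the claim. By (C4), a $(j+1,j+1)$-pair exists, so all values occur in the model on both sides.

In Steps 2--4 assume $j<k$.

\emph{Step 2: words.} Let $w$ be an $L_{j+1}$-point or a $(j+1,j')$-pair. Let $x',x''$ be full $L_j$-points above $w$ whose values have the same first coordinate $n$. We claim that they satisfy the same labels of level $j$.

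Both lie above an $L_{j+1}$-point $x$, which is $w$ itself or is given by (M). By Step 1 choose a full $R_j$-point $y$ with first coordinate $n$. By (P) there is a $(j+1,j)$-pair $q\leq x,y$. By (P) again, $q$ sees a $(j,j)$-pair below $x',y$ and one below $x'',y$. Both satisfy $\Eq^1_j$, so (C5) at $q$ proves the claim.

Thus the full $L_j$-points above $w$ define a partial map from $[N_j]$ to sets of labels, the \emph{left word} of $w$. Call an $L_{j+1}$-point \emph{full} if its left word is total. Its value $u$ is defined by letting digit $n$ of $u^t$ be $1$ iff $\bit^t_j$ occurs at position $n$. Position $0$ is the least significant. Right words and full $R_{j+1}$-points are defined symmetrically.

The word of a point above $w$ is contained in the word of $w$. So the word of a full point above a pair equals the word of the pair. This proves (I) for $j+1$.

\emph{Step 3: carries.} Let $x$ be a full $L_{j+1}$-point and $n<N_j$. Choose $y$ and $q\leq x,y$ as in Step 2. Then $q$ and $x$ have the same left word. Every $(j,j)$-pair above $q$ has the value of $y$ on the right, by (I). By (P), every position occurs on the left of such a pair. Hence (C6) at $q$ says that $\car^t_j$ occurs at position $n$ iff either $n=0$, or both $\car^t_j$ and $\bit^t_j$ occur at position $n-1$. Therefore $\car^t_j$ marks exactly the digits that change when $1$ is added.

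\emph{Step 4: proof of (II) for $j+1$.} Let $p$ be a $(j+1,j+1)$-pair. Its two words are total by Step 1. By (M), it sees full points of level $j+1$ with these words. Each $(j,j)$-pair above $p$ that satisfies $\Eq^1_j$ displays the labels of both words at a common position. By (P), every position is displayed. So $\langle\psi\rangle_j$ holds at $p$ iff the Boolean condition $\psi$ on labels holds at every position. Together with Step 3, this gives the stated meanings of $\Eq^t_{j+1}$, $\Su^t_{j+1}$ and $\Ze^t_{j+1}$.

This completes the induction. By Step 1 for $j=k$, there are full $L_k$-points and full $R_k$-points of every value. By (P), any two such points on opposite sides lie above a $(k,k)$-pair. By (C7), each of them satisfies exactly one tile, the tile depends only on the value, and the resulting map is a tiling with $\tau_0$ at the origin.
\end{proof}

\begin{lemma}\label{lem:intended}
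If $[N_k]^2$ has a tiling $g$ with $g(0,0)=\tau_0$, then $\theta$ is satisfiable in an $H$-convex model on a finite poset.
\end{lemma}

\begin{proof}
We build a tree of \emph{counters}. The root has level $k+1$. For each $v\in[N_k]^2$ it has a child of level $k$, with value $v$ and label $g(v)$. For $j<k$, a counter of level $j+1$ and value $v$ has one child of level $j$ for each value $u\in[N_j]^2$. This child has the label $\bit^t_j$ iff digit $u^1$ of $v^t$ is $1$. It has the label $\car^t_j$ iff all digits of $v^t$ at positions below $u^1$ are $1$.

Take a left and a right copy of this tree. The points of the model are the sets consisting of one counter or of two incomparable counters. Put $S\leq S'$ iff $|S'|\leq|S|$ and every member of $S'$ is a descendant of a member of $S$. This is a partial order.

Let $o$ hold at the singletons. Let $h_{i,j}$ hold at $S$ iff its left members have level at most $i$ and its right members have level at most $j$. Let $\ell\in\Lab_j$ hold exactly at those $\{x\}$ where $x$ has level below $j$, or has level $j$ and label $\ell$. The valuation is upward closed.

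For convexity, let $\{x\}$ and $\{y\}$ lie above a two-element set and satisfy $h_{i,j}$. If $x$ and $y$ are comparable, take the lower of the two singletons. Otherwise take $\{x,y\}$.

The $L_i$-points are the singletons of left counters of level $i$, and likewise on the right. The $(i,j)$-pairs are the sets $\{x,y\}$ with $x$ left of level $i$ and $y$ right of level $j$. The only point above such a pair that satisfies $h_{i,-1}\wedge\Dia L_i$ is $\{x\}$, since members of a point are incomparable. With its mirror image, this gives (C2) and (C3), and (C1) is clear.

By induction on $j$, the formulae $\Eq^t_j$, $\Su^t_j$ and $\Ze^t_j$ have the meanings stated in (II). Now (C4) holds because each counter of positive level has children of all values. For $j<k$, the labels of a child depend only on its parent and its first coordinate, which gives (C5). Finally, (C6) is the recursion for carries, and (C7) holds because $g$ is a tiling. So $\theta$ holds at the set of the two roots.
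\end{proof}

\begin{theorem}\label{thm:tower}
The logic $\Cvx$ is \Tower-complete.
\end{theorem}

\begin{proof}
The upper bound follows from Thm.~\ref{thm:upper} and Thm.~\ref{thm:complete}. By Lem.~\ref{lem:convex}--\ref{lem:intended}, the instance of (T2) has a tiling iff $\theta^+$ is satisfiable on a $\Theta_c$-frame. Lem.~\ref{lem:flat} turns this into an elementary reduction to the complement of $\Cvx$, and \Tower{} is closed under complement.
\end{proof}

\section{Failure of Refinement and Corollaries}\label{sec:grid}

We now give a finite geometric theory of $\leq$ whose logic is undecidable. The second subsection collects the consequences for the hierarchy of formalisms.

\subsection{The Logic $\Grd$}

Let $\delta(z_0,\dots,z_4,\mu)$ be the conjunction of the following conditions.
\begin{itemize}
\item The points $z_0,\dots,z_4$ are pairwise incomparable, and $z_0\not\leq\mu$.
\item There is a chain $z_1<l<\mu$, and for $i=2,3,4$ there is a chain $z_i<l<l'$.
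\end{itemize}
Let $e,e'$ range over the two-element subsets of $\{1,2,3,4\}$, writing $ij$ for $\{i,j\}$. Put
\begin{align*}
\Vx(u)&:=u\not\leq\mu\wedge u\not\leq z_0,\\
J_{ij}(u,v)&:=\exists l\,(z_i\leq l\wedge z_j\leq l\wedge l\leq\mu\wedge l\leq u\wedge l\leq v).
\end{align*}

\begin{definition}[The Logic $\Grd$]
Let $\Grd:=\Log(\Theta_g)$, where $\Theta_g$ consists of the universal closures of the following formulae, for all $e,e'$ with $|e\cap e'|=1$:
\begin{align*}
(g_1)\quad&\delta\wedge\Vx(u)\to J_e(u,u),\\
(g_2)\quad&\delta\wedge\Vx(u)\wedge\Vx(v)\wedge\Vx(w)\wedge J_e(u,v)\wedge J_{e'}(u,w)\\
&\qquad\to\exists x\,(z_0\leq x\wedge J_{e'}(v,x)\wedge J_e(w,x)).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:grid}
The logic $\Grd$ is undecidable.
\end{theorem}

\begin{proof}
Given a tiling system, take variables $c_0,\dots,c_4$, and one variable for each triple $(\tau,\pi_1,\pi_2)\in\mathcal T\times\{0,1\}^2$. We call $\pi_1,\pi_2$ the \emph{parities} of the triple. Let $Q_{12}$ consist of the pairs $((\tau,0,\pi),(\tau',1,\pi))$ and $Q_{34}$ of the pairs $((\tau,1,\pi),(\tau',0,\pi))$, where $(\tau,\tau')\in M_1$. Let $Q_{13}$ consist of the pairs $((\tau,\pi,0),(\tau',\pi,1))$ and $Q_{24}$ of the pairs $((\tau,\pi,1),(\tau',\pi,0))$, where $(\tau,\tau')\in M_2$. Put
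\[
V:=c_0\wedge(c_1\vee\dots\vee c_4),\qquad K_{ij}:=c_i\wedge c_j\wedge\neg c_0\wedge\Dia V,\qquad D_i:=c_i\wedge\bigwedge_{j\neq i}\neg c_j.
\]
Let $\eta$ be the conjunction of the following formulae.
\begin{itemize}
\item[(G1)] $\Dia D_0$, and $\Dia\big(D_i\wedge\Dia(\bigvee_{e\ni i}K_e\wedge\Dia(\neg c_0\wedge\neg\Dia V))\big)$ for $i=1,\dots,4$.
\item[(G2)] $\Dia(V\wedge\bigvee_\tau(\tau,0,0))$, and $\Box(V\to\text{exactly one triple holds})$.
\item[(G3)] $\Box\big(K_e\to\bigvee_{(a,b)\in Q_e}(\Dia(V\wedge a)\wedge\Dia(V\wedge b)\wedge\Box(V\to a\vee b))\big)$ for $e=12,34,13,24$.
\end{itemize}
By (T1) and Lem.~\ref{lem:flat}, it suffices to show that $\eta$ is satisfiable on a $\Theta_g$-frame iff the system tiles the plane.

\emph{From a tiling to a model.} Associate the pairs $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$ with the three axes of $\mathbb Z^3$. Let $s_e$ be the involution of $\mathbb Z^3$ that acts on the axis of $e$ as follows: it exchanges $2n$ with $2n+1$ if $1\in e$, and $2n$ with $2n-1$ otherwise. If $|e\cap e'|=1$, then $s_e$ and $s_{e'}$ act on different axes, so they commute.

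The frame consists of a root, points $z_0,\dots,z_4,\mu$, the \emph{vertices} $u\in\mathbb Z^3$, and the \emph{links} $(e,\{u,s_eu\})$. A link is above $z_i$ for $i\in e$, and below $\mu$ and its two vertices. The point $z_0$ is below all vertices. Take the transitive closure.

Only the root and $z_1,\dots,z_4$ start strict chains of three points, and only $z_0$ is incomparable with all of $z_1,\dots,z_4$. The only maximal point not above $z_0$ is $\mu$. So $\delta$ holds only of the named points, up to a permutation of $z_1,\dots,z_4$. Such a permutation preserves the condition $|e\cap e'|=1$, so we may ignore it. The formula $\Vx$ defines the vertices, and for vertices $J_e(u,v)$ holds iff $v\in\{u,s_eu\}$. Hence $(g_1)$ and $(g_2)$ hold.

Let $c_i$ hold at the points above $z_i$. Given a tiling $g$ of $\mathbb Z^2$, let the triple $(g(n,m),n\bmod2,m\bmod2)$ hold at the vertices with first coordinates $n,m$. Then $V$ defines the vertices, $K_e$ defines the links of kind $e$, and $\eta$ holds at the root.

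\emph{From a model to a tiling.} Restrict attention to the points above a point that satisfies $\eta$. By persistence, the witnesses of (G1) give points $z_i\models D_i$ and $\mu\models\neg c_0$ that satisfy $\delta$. Every $V$-point satisfies $\Vx$. The point $x$ in the conclusion of $(g_2)$ satisfies $V$, since it is above $z_0$ and some other $z_i$. A witness of $J_e(u,v)$ for $V$-points $u,v$ satisfies $K_e$.

Let $e_n$ be $12$ for even $n$ and $34$ for odd $n$. Let $e'_m$ be $13$ for even $m$ and $24$ for odd $m$. We construct $V$-points $u_{n,m}$, for $n,m\in\mathbb N$, with the parities of $(n,m)$ and with
\[
J_{e_n}(u_{n,m},u_{n+1,m})\quad\text{and}\quad J_{e'_m}(u_{n,m},u_{n,m+1}).
\]
The point $u_{0,0}$ comes from (G2). Given $u_{n,0}$, the sentence $(g_1)$ provides a witness of $J_{e_n}(u_{n,0},u_{n,0})$. By (G3) this witness sees a $V$-point with the parities of $(n+1,0)$, which we take as $u_{n+1,0}$. The points $u_{0,m}$ are obtained in the same way.

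Given $u_{n,m}$, $u_{n+1,m}$ and $u_{n,m+1}$, let $u_{n+1,m+1}$ be the point provided by $(g_2)$ for $e_n,e'_m$. By (G3), $J_{e'_m}$ preserves the first parity and $J_{e_n}$ preserves the second. So the new point has the required parities.

Let $g(n,m)$ be the tile in the triple of $u_{n,m}$. By (G3) and the parities, the triples of $u_{n,m}$ and $u_{n+1,m}$ form a pair in $Q_{e_n}$, and those of $u_{n,m}$ and $u_{n,m+1}$ form a pair in $Q_{e'_m}$. Hence $g$ tiles $\mathbb N^2$.
\end{proof}

\subsection{Corollaries}

\begin{corollary}\label{cor:separation}
\leavevmode
\begin{itemize}
\item[(i)] $\Grd$ has a cut-free labelled calculus with finitely many geometric rules, but no analytic nested calculus.
\item[(ii)] $\Cvx$ has a nested calculus with the subformula property, but no analytic hypersequent calculus, linear nested calculus, or nested calculus of bounded depth.
\end{itemize}
\end{corollary}

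\begin{proof}
Claim (i) follows from Thm.~\ref{thm:labelled}, \ref{thm:upper} and~\ref{thm:grid}. Claim (ii) follows from Thm.~\ref{thm:upper}, \ref{thm:complete} and~\ref{thm:tower}.
\end{proof}

\begin{corollary}
Some normal extension of $\mathsf{S4}$ has a cut-free labelled calculus with finitely many geometric rules, but no analytic nested calculus.
\end{corollary}

\begin{proof}
Take the modal logic of the $\Theta_g$-frames, with arbitrary valuations. The modal version of Thm.~\ref{thm:labelled} gives a labelled calculus~\cite{Neg05,Neg14}. The G\"odel translation reduces $\Grd$ to this logic, so it is undecidable. Now apply Thm.~\ref{thm:modal}.
\end{proof}

The obstruction passes to the first-order logics of $\Theta_g$-frames, with constant or non-constant domains. Their propositional fragment is $\Grd$, and a calculus with the subformula property derives propositional theorems by propositional inferences. It also applies to logics that were not designed for the purpose. Almeida and Knudstorp~\cite{AK26} proved Skvortsov's logic of infinite problems undecidable, so by Thm.~\ref{thm:upper} it has no analytic nested calculus.

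\section{Conclusion}\label{sec:conclusion}

For intermediate logics and transitive modal logics, refining a labelled calculus into an analytic nested calculus always proves decidability. No separate termination argument is needed. For the same reason, no method of refinement can cover all geometric theories. For intermediate logics, the worst-case complexity of analytic nested calculi is exactly \Tower, and reaching it requires both branching and unbounded depth.

These results concern nested sequents with their standard formula interpretation. They do not apply to indexed nested sequents or to sequents with backward brackets. Two questions remain. The calculus $\NCvx$ contains a restricted cut, and we do not know whether the \Tower{} bound is attained by a calculus without any rule of this kind. It would also be interesting to characterize the geometric theories whose logics are obtained from $\NInt$ by structural rules alone.

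\appendix

\section{Proofs}\label{app:A}

\noindent\textbf{Theorem~\ref{thm:modal}.} \emph{Every normal extension of $\mathsf{K4}$ with an analytic nested calculus is decidable.}

\begin{proof}
Let $\bL$ be the logic and fix a formula $A$. All sequents below are over $\Phi(A)$. Write $\Sigma\sqsubseteq\Sigma'$ if some map from the nodes of $\Sigma$ to those of $\Sigma'$ preserves the root, the components $X_v\sar Y_v$, and the proper descendant relation. In a transitive model, a refutation of $\Sigma'$ then gives one of $\Sigma$. Hence $\iota(\Sigma)\to\iota(\Sigma')\in\mathsf{K4}$.

Kruskal's theorem~\cite{Kru60} states that finite trees labelled from a finite set are well-quasi-ordered by label-preserving homeomorphic embedding. Giving roots a special mark, we see that $\sqsubseteq$ is a well-quasi-order. For a set $\mathcal B$ of sequents, let ${\uparrow}\mathcal B$ be its upward closure under $\sqsubseteq$.

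Let $r$ bound the number of premises of a rule. Put $\mathcal B_0:=\emptyset$. Given $\mathcal B_n$, let $s_n$ be the largest number of nodes of a member, or $0$ if there is none. Obtain $\mathcal B_{n+1}$ by adding the conclusions of all admitted instances whose premises lie in ${\uparrow}\mathcal B_n$ and whose forest and context values have at most $rs_n+1$ nodes, not counting holes. Each $\mathcal B_n$ is finite and computable. By condition (i) of Def.~\ref{def:calculus}, all members of ${\uparrow}\mathcal B_n$ have their interpretations in $\bL$.

We claim that if the premises of \emph{any} admitted instance lie in ${\uparrow}\mathcal B_n$, then its conclusion lies in ${\uparrow}\mathcal B_{n+1}$. For each premise, fix a map into it from a member of $\mathcal B_n$. Mark a node of a forest or context value if one of its occurrences lies in the image of one of these maps. Mark also the root of each context value other than the bare hole. Delete the unmarked nodes of the values, attaching the remaining nodes and the holes to their nearest remaining ancestors. In a forest, nodes without a remaining ancestor become roots.

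Each new value has at most $rs_n+1$ nodes. The side condition and the format are preserved, so we obtain an admitted instance. Roots and the descendant relation between the remaining nodes are unchanged. Hence the new premises lie in ${\uparrow}\mathcal B_n$, and the new conclusion is $\sqsubseteq$ the old one. The new conclusion belongs to $\mathcal B_{n+1}$, which proves the claim.

Since $\sqsubseteq$ is a well-quasi-order, ${\uparrow}\mathcal B_{n+1}={\uparrow}\mathcal B_n$ for some $n$. This equality can be tested on the two finite sets. By the claim, ${\uparrow}\mathcal B_n$ then contains every sequent derivable over $\Phi(A)$. By condition (ii), $A\in\bL$ iff the sequent ${}\sar A$ lies in ${\uparrow}\mathcal B_n$.
\end{proof}

\end{document}
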